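# A short construction of a small non-separable compact space supporting a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodulin-Nadzieja and Plebanek proved that under Martin's axiom there is a non-separable compact space which supports a measure, has countable π-character, and maps continuously to the Cantor set with fibers homeomorphic to ordinals. We give a simpler, self-contained proof. Our space consists of transfinite sequences $(t,t,\dots,\infty,\infty,\dots)$, with $t\in2^\omega$, in a product of one-point compactifications. The same construction works if $\mathrm{add}(\mathcal N)=\mathrm{cov}(\mathcal N)$.

## 1. Introduction

Compact spaces are Hausdorff. A compact space *supports a measure* if it carries a Radon probability measure that is positive on every nonempty open set. A *π-base at* a point $x$ is a family of nonempty open sets such that every neighbourhood of $x$ contains one of them. A space has *countable π-character* if it has a countable π-base at each point.

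We reprove the main theorem of [BP] (Theorem 3.3 in the arXiv version).

**Theorem** (Borodulin-Nadzieja and Plebanek). *Assume* MA. *There are a compact space $K$ supporting a measure and a continuous map $f\colon K\to2^\omega$ such that:*

1. *every fiber of $f$ is homeomorphic to an ordinal;*
2. *$K$ is not separable;*
3. *$K$ has countable π-character;*
4. *$K$ does not map continuously onto $[0,1]^{\omega_1}$.*

### Previous work

Compact ccc spaces with properties 2–4 were constructed by Bell [Be] and Moore [Mo] under additional axioms, and by Todorčević [To] in ZFC. First-countable non-separable compact spaces supporting a measure were constructed by Kunen [Ku] under CH, and by Kunen and van Mill [KM] under $\mathrm{cov}(\mathcal N_{\omega_1})=\omega_1$. The Theorem needs an extra axiom, since its conclusion fails in the random model [BP].

I know of two constructions that work under MA.

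* The original proof [BP] builds closed sets $F_\alpha\subseteq 2^\omega$ by a recursion with four requirements. One is that $F_\beta\setminus F_\alpha$ be closed for $\alpha<\beta$, which is a non-transitive relation. Each stage constructs an auxiliary doubly indexed family of closed sets, applies a lemma of Fremlin [Fr, 33D] to it, and then uses $\mathrm{non}(\mathcal N)=\mathfrak c$. The measures are controlled along each $\omega$-block of stages to secure property 3. The space is the support of a measure on a Stone space, and property 4 comes from a theorem of Tkachenko [Tk].

* Borodulin-Nadzieja and Inamdar [BI, Theorem 5.4] obtain an example with scattered, linearly ordered fibers under the weaker assumption $\mathrm{add}(\mathcal N)=\mathrm{non}(\mathcal M)$. Their space is also a remainder of a compactification of $\omega$. The proof uses Todorčević's slalom algebra and his analysis of it, Bartoszyński's localization theorem, Kamburelis's forcing characterization of algebras supporting a measure, and Tkachenko's theorem.

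### What is new

The new idea is to use a decreasing chain of *locally compact spaces of full measure* in place of closed sets of positive measure, and to add one point $\infty$ to each. We define $K$ inside the product of these compactifications. This simplifies the proof in three ways.

* **The recursion has one requirement:** each new summable set almost contains fewer than $\mathfrak c$ given ones. There are no auxiliary families and no measure bookkeeping. Neither Fremlin's lemma nor $\mathrm{non}(\mathcal N)=\mathfrak c$ is invoked.
* **The points of $K$ are explicit.** Each is a sequence $(t,t,\dots,\infty,\infty,\dots)$, and the position of the first $\infty$ embeds each fiber in the ordinals. There is no Stone space to analyse.
* **Countable π-character need not be arranged in the recursion.** Any single coordinate at which a point equals $\infty$ supplies a countable π-base at that point.

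Section 2 proves the whole Theorem from the statement of MA and textbook topology and measure theory. In particular it proves the two steps for which [BP] cites Fremlin and Tkachenko. Section 3 weakens the hypothesis.

Several ingredients are borrowed. Chains of summable sets appear in [BI], following [KF] and [To]. The Lemma below is standard, and its proof is the amoeba argument of Martin and Solovay [MS]. Passing to the support of a lifted Lebesgue measure, and finding a local π-base at a late stage of the construction, are ideas from [BP]. The minimal closed set argument for property 4 is Šapirovskiĭ's [Ša].

## 2. Proof of the Theorem

Let $\lambda$ be the usual measure on $2^\omega$, and let $T=2^{<\omega}$ be the binary tree. We identify $t\in2^\omega$ with its branch $\{t|n:n\in\omega\}\subseteq T$. For $A\subseteq T$ put
$$w(A)=\sum_{s\in A}2^{-|s|},$$
and call $A$ *summable* if $w(A)<\infty$. Every branch is summable. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

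### 2.1. The use of Martin's axiom

**Lemma** (MA). *If $\mathcal A$ is a family of fewer than $\mathfrak c$ summable sets, then there is a summable set $B$ with $A\subseteq^*B$ for all $A\in\mathcal A$.*

*Proof.* Let $\mathbb P=\{p\subseteq T:w(p)<1\}$, with larger sets being stronger. For $p\in\mathbb P$ choose a finite $a_p\subseteq p$ with $w(p)+w(p\setminus a_p)<1$. If $a_p=a_q=a$ and, say, $w(q\setminus a)\le w(p\setminus a)$, then
$$w(p\cup q)\le w(p)+w(q\setminus a)<1.$$
There are only countably many possible $a$, so $\mathbb P$ is ccc.

For $A\in\mathcal A$ the set $\{p:A\subseteq^*p\}$ is dense, because $A$ has cofinite subsets of arbitrarily small weight. Let $B$ be the union of a filter meeting all these dense sets. Every finite subset of $B$ lies in a single condition, so $w(B)\le1$. ∎

Enumerate $2^\omega=\{t_\alpha:\alpha<\mathfrak c\}$. Put $A_0=\emptyset$, and for $0<\beta<\mathfrak c$ use the Lemma to choose a summable set $A_\beta$ such that
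$$A_\alpha\cup t_\alpha\subseteq^*A_\beta\qquad\text{for all }\alpha<\beta. \tag{R}$$

### 2.2. A chain of locally compact spaces

Let
$$X_\alpha=\{t\in2^\omega: t\cap A_\alpha\text{ is finite}\}.$$
This set is the disjoint union of the countably many *pieces* $\{t:t\cap A_\alpha=a\}$, where $a\subseteq A_\alpha$ is finite. Each piece is closed in $2^\omega$.

Give $X_\alpha$ the topology in which every piece is open and keeps its usual topology. Then $X_\alpha$ is a locally compact Hausdorff space with a countable base $\mathcal U_\alpha$ of compact open sets. The space $X_0$ is the usual Cantor set. We need three facts.

**(a)** *$\lambda(X_\alpha)=1$.* This is the Borel–Cantelli lemma, since $\lambda\{t:s\in t\}=2^{-|s|}$.

**(b)** *$\bigcap_{\alpha<\mathfrak c}X_\alpha=\emptyset$.* Indeed, $t_\alpha\notin X_{\alpha+1}$ by (R).

**(c)** *If $\alpha\le\beta$, then $X_\beta\subseteq X_\alpha$ and the inclusion is continuous.* The set $A_\alpha\setminus A_\beta$ is finite. So the value of $t\cap(A_\alpha\setminus A_\beta)$ splits each piece of $X_\beta$ into finitely many clopen parts. On each part, $t\cap A_\alpha$ is finite and constant, so that part lies in a single piece of $X_\alpha$.

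### 2.3. The space

Let $Y_0=X_0$. For $\alpha>0$ let $Y_\alpha=X_\alpha\cup\{\infty\}$ be the one-point compactification of $X_\alpha$, with $\infty$ isolated if $X_\alpha$ is compact. The product $Y=\prod_{\alpha<\mathfrak c}Y_\alpha$ is compact and zero-dimensional. Define $e\colon2^\omega\to Y$ by
$$e(t)_\alpha=\begin{cases}t&\text{if }t\in X_\alpha,\\ \infty&\text{otherwise.}\end{cases}$$

Each coordinate of $e$ is a Borel map, being continuous on each piece of $X_\alpha$ and constant off $X_\alpha$. Every clopen $V\subseteq Y$ is a finite union of basic clopen boxes, so $e^{-1}[V]$ is Borel. Hence
$$\mu(V)=\lambda(e^{-1}[V])$$
defines a finitely additive probability on the clopen subsets of $Y$. Like every such function, it extends to a Radon measure $\mu$ on $Y$.

**Let $K$ be the support of $\mu$, and let $f(y)=y_0$.**

Thus $K$ consists of the points all of whose clopen neighbourhoods have positive measure. It is compact, $\mu(K)=1$, and $K$ supports $\mu$. The map $f\colon K\to2^\omega$ is continuous.

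To identify the points of $K$, fix $\alpha<\beta$ and consider
$$\{y\in Y: y_\beta\ne\infty\text{ and }y_\alpha\ne y_\beta\}.$$
This set is open: on the open set $\{y:y_\beta\neq\infty\}$, both $y_\alpha$ and, by (c), $y_\beta$ are continuous functions into the Hausdorff space $Y_\alpha$. It contains no point $e(t)$. So all its clopen subsets are null, and it misses $K$.

Hence for $y\in K$ the indices $\alpha$ with $y_\alpha\ne\infty$ form an initial segment of $\mathfrak c$, on which $y_\alpha=y_0$. By (b) this segment is proper. So there is an ordinal $\gamma(y)<\mathfrak c$ such that
$$y_\alpha=\begin{cases}f(y)&\text{if }\alpha<\gamma(y),\\ \infty&\text{if }\alpha\ge\gamma(y).\end{cases}\tag{$*$}$$

### 2.4. The four properties

**1. The fibers are ordinals.** By $(*)$, the function $\gamma$ is one-to-one on $f^{-1}(t)$. Within this fiber, the complementary sets
$$\{y:\gamma(y)>\alpha\}=\{y:y_\alpha=t\}\quad\text{and}\quad\{y:\gamma(y)\le\alpha\}=\{y:y_\alpha=\infty\}$$
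are closed, and hence also open. So $\gamma$ is continuous on the fiber. The fiber is therefore homeomorphic to a compact set of ordinals, and such a set is homeomorphic to its order type.

**2. $K$ is not separable.** For $U\in\mathcal U_\beta$, the set
$$[U]_\beta=\{y\in K:y_\beta\in U\}$$
is clopen in $K$ and has measure $\lambda(U)$. Thus
$$\mathcal P_\beta=\{[U]_\beta:U\in\mathcal U_\beta,\ \lambda(U)>0\}$$
is a countable family of nonempty open sets, and $\mathcal P_\beta\ne\emptyset$ by (a).

If $D\subseteq K$ is countable, then $\beta=\sup_{y\in D}\gamma(y)<\mathfrak c$, since $\mathrm{cf}(\mathfrak c)>\omega$. By $(*)$, every member of $\mathcal P_\beta$ misses $D$. So $D$ is not dense.

**3. $K$ has countable π-character.** Let $x\in K$ and take any $\beta$ with $x_\beta=\infty$. We show that $\mathcal P_\beta$ is a π-base at $x$. A basic neighbourhood of $x$ in $Y$ has the form
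$$V=\{y\in Y:y_\alpha\notin C_\alpha\text{ for all }\alpha\in E\},$$
where $E$ is finite, each $C_\alpha\subseteq Y_\alpha$ is clopen, and $x_\alpha\notin C_\alpha$. By $(*)$, we have $\infty\notin C_\alpha$ whenever $\alpha\ge\beta$. Put
$$W=X_\beta\setminus\bigcup_{\alpha\in E}C_\alpha.$$

The set $W$ is open in $X_\beta$, by (c). Indeed, for $\alpha<\beta$ the set $C_\alpha\cap X_\beta$ is closed in $X_\beta$. For $\alpha\ge\beta$ the set $C_\alpha$ is compact in $X_\alpha$, and hence in $X_\beta$.

If $t\in X_\beta\cap C_\alpha$, then $e(t)_\alpha=t$, so $e(t)\notin V$. Thus $W\supseteq X_\beta\cap e^{-1}[V]$. By (a), and since $x\in K$, we get $\lambda(W)\ge\mu(V)>0$. As $\mathcal U_\beta$ is a countable base, $W$ contains some $U\in\mathcal U_\beta$ with $\lambda(U)>0$.

Let $y\in[U]_\beta$ and $\alpha\in E$. By $(*)$, either $y_\alpha=y_\beta\in W$, or else $\alpha>\beta$ and $y_\alpha=\infty$. In both cases $y_\alpha\notin C_\alpha$. Hence $[U]_\beta\subseteq V$.

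**4. $K$ does not map onto $Q=[0,1]^{\omega_1}$.** Suppose that $g=(g_\xi)_{\xi<\omega_1}\colon K\to Q$ is a continuous surjection. By compactness and Zorn's lemma, there is a minimal closed $Z\subseteq K$ with $g[Z]=Q$.

Pick $t\in f[Z]$. By property 1, the set $Z\cap f^{-1}(t)$ has an isolated point $x$. Then $\{x\}$ is a $G_\delta$ set in the compact space $Z$, so $x$ has a countable base $(O_n)_{n\in\omega}$ of open neighbourhoods in $Z$.

By minimality, the open set $Q\setminus g[Z\setminus O_n]$ is nonempty, and it is contained in $g[O_n]$. So for each $n$ we have $g_\xi[O_n]=[0,1]$ for all but finitely many $\xi$. Some $\xi<\omega_1$ therefore satisfies this for every $n$, which contradicts the continuity of $g_\xi$ at $x$.

This completes the proof of the Theorem. ∎

## 3. A weaker hypothesis

This section is not needed for the Theorem. Here $\mathcal N$ is the ideal of $\lambda$-null sets and $\mathcal M$ is the ideal of meager sets.

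**Proposition.** *The conclusion of the Theorem holds if $\mathrm{add}(\mathcal N)=\mathrm{cov}(\mathcal N)$.*

*Proof.* Let $\kappa$ be the common value, which is a regular uncountable cardinal. We use the following theorem of Bartoszyński ([Ba]; see [BJ, §2.3]): for any family of fewer than $\mathrm{add}(\mathcal N)$ nonnegative summable sequences, there is a nonnegative summable sequence dominating each of them at all but finitely many places.

Let $\mathcal A$ be a family of fewer than $\kappa$ summable sets. Apply this theorem to the sequences $(2^{-|s|}\mathbf 1_A(s))_{s\in T}$, for $A\in\mathcal A$, to obtain $(b_s)_{s\in T}$. The set $B=\{s:b_s\ge2^{-|s|}\}$ is summable, and $A\subseteq^*B$ for all $A\in\mathcal A$. So the Lemma holds with $\kappa$ in place of $\mathfrak c$.

Cover $2^\omega$ by null sets $N_\alpha$, for $\alpha<\kappa$. Since $N_\alpha$ is null, for each $n$ there is $S_{\alpha,n}\subseteq T$ with $w(S_{\alpha,n})<2^{-n}$ that meets every branch in $N_\alpha$. All nodes of $S_{\alpha,n}$ have length greater than $n$. So the summable set $S_\alpha=\bigcup_nS_{\alpha,n}$ has infinite intersection with every branch in $N_\alpha$.

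Run the recursion (R) for $\kappa$ steps, with $S_\alpha$ in place of $t_\alpha$. Then $X_{\alpha+1}\cap N_\alpha=\emptyset$, which gives (b). The rest of Section 2 applies unchanged, with $\kappa$ in place of $\mathfrak c$. ∎

Since $\mathrm{add}(\mathcal N)\le\mathrm{cov}(\mathcal N)\le\mathrm{non}(\mathcal M)$, the hypothesis of the Proposition follows from that of [BI, Theorem 5.4]. We do not claim their additional conclusion that the space is a remainder of $\omega$.
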